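\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\HK}{\mathsf{H}}
\newcommand{\br}{{\bm r}}
\newcommand{\bl}{\bm{\ell}^{\bm r}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
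\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Splines on cross-cut partitions]{Splines on Cross-Cut Partitions in Any
Dimension and Orlik--Solomon Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the module of splines on the partition of a convex domain in $\R^m$
by any finite set of hyperplanes, with any order of smoothness on each
hyperplane. It is a direct sum of local modules, one for each flat, and these
are the terms of a chain complex that replaces the Koszul complex. The resulting
dimension formula holds in every degree. It extends a theorem of Checa et al.\
from generic central arrangements in $\R^3$ to all arrangements in all
dimensions. We use it to: 1) prove that the dimension of the space of $C^r$
splines of degree at most $d$ is a polynomial in $d$ for $d\ge(2m-2)r+m-2$, and
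that this bound and its version for mixed smoothness are optimal,
2) characterize when the spline module is free, and 3) compute the dimension of
the spline space on the Freudenthal triangulation of a cube for all $m$, $r$ and
$d$.
\end{abstract}
\maketitle

\section{Introduction}

A spline is a function that is polynomial on each cell of a partition of a
domain in $\R^m$ and has a given order of smoothness where two cells meet. A
basic problem is to find the dimension of the space of splines of bounded
degree. Billera \cite{Bil}, Billera and Rose \cite{BR}, and Schenck and Stillman
\cite{SS} turned this into a problem about graded modules and their homology.

This paper concerns \emph{cross-cut partitions}: an open convex set
$\Omega\subseteq\R^m$ is cut by a finite set $\A$ of affine hyperplanes, and
smoothness of order $\br(H)$ is required across each $H\in\A$. We write $\Delta$
for the partition, $\calS^\br(\Delta)$ for its module of splines, $\ell_H$ for
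an equation of $H$, and
\[
a_H=\br(H)+1,\qquad a_U=\sum_{H\in U}a_H\quad(U\subseteq\A).
\]
If $\Omega=\R^m$ and all hyperplanes contain the origin, then $\Delta$ is the
fan $\Sigma^\A$ of $\A$.

The planar case is settled by work of Chui and Wang \cite{CW} and of Schenck and
Stillman \cite{SS}. Checa, DiPasquale, Maz\'on, Nguyen, Sega, Udanshive, Van
Tuyl and Villamizar \cite{C+} recently took up fans in $\R^3$. For a
\emph{generic} central arrangement in $\R^3$, their main theorem
\cite[Theorem 4.3]{C+} states that
\begin{equation}\label{eq:source}
\dim\calS^\br_d(\Sigma^\A)=2\binom{d+2}{2}
+2\sum_{U\subseteq\A,\ |U|=2}\binom{d+2-a_U}{2}
+\dim\HK_1(\bl)_d-\dim\HK_0(\bl)_d,
\end{equation}
where $\HK_i(\bl)$ is the Koszul homology of $\bl=(\ell_H^{a_H})_{H\in\A}$. For
other fans in $\R^3$ they show that the relevant module is a quotient of
$\HK_1(\bl)$, so that Koszul homology gives an upper bound. They leave
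three-dimensional cross-cut partitions for future research.

We remove the three hypotheses that $\A$ is generic, that $\A$ is central, and
that $m=3$. For a central arrangement we construct, from its Orlik--Solomon
algebra, a complex $\M(\A)=\bigoplus_X M_X$ with one summand for each flat $X$.
Its homology is denoted by $\calH_i(\A)$. For a face $\sigma$ of $\Delta$, let
$\A_\sigma$ be the set of hyperplanes containing $\sigma$.

\begin{theorem}[Theorem \ref{thm:main} and Corollary \ref{cor:generic}]
\label{thm:intro1}
For every cross-cut partition $\Delta$ and every $\br\colon\A\to\Z_{\ge-1}$
there is a degree-preserving isomorphism of modules
$\calS^\br(\Delta)\cong\bigoplus_X M_X$, where $X$ runs over the flats that meet
$\Omega$. For all $d$,
\[
\dim\calS^\br_{\le d}(\Delta)=\sum_{\sigma\in\Delta}\sum_{i\ge0}
(-1)^{\codim\sigma+i}\dim\calH_i(\A_\sigma)_{\le d}.
\]
If $\A$ is a generic central arrangement in $\R^m$ with $|\A|\ge m\ge2$, then
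\[
\dim\calS^\br_d(\Sigma^\A)=
2\sum_{\substack{U\subseteq\A,\ |U|<m\\ m-|U|\text{ odd}}}
\binom{d+m-1-a_U}{m-1}+\sum_{i=0}^{m-2}(-1)^{m-i}\dim\HK_i(\bl)_d .
\]
\end{theorem}

The last formula is \eqref{eq:source} when $m=3$. The first two statements say
that a cross-cut partition has no global obstructions: its splines are
determined by the local arrangements. The homology terms cannot be replaced by
combinatorial ones in general (Example \ref{ex:noncomb}).

The proof does not use the Billera--Schenck--Stillman complex. It compares
functions on chambers with the Orlik--Solomon algebra, using the Heaviside
functions of Varchenko and Gelfand \cite{VG} (see \cite{DPW} for convex
domains), Zaslavsky's method of counting chambers \cite{Zas}, and the known
correspondence between simplicial cones and Orlik--Solomon relations
\cite{VG,BV}. What we need is that one such comparison is compatible with all
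subarrangements at once. Submodules of splines indexed by flats were used
earlier by DiPasquale \cite{DiP1} to approximate the spline module of a
polytopal complex.

Our second result gives the optimal degree from which the dimension is a
polynomial.

\begin{theorem}[Theorems \ref{thm:bound} and \ref{thm:sharp}]\label{thm:intro2}
Let $m\ge2$ and let $s$ be the sum of the $2m-2$ largest $a_H$ (of all of them,
if there are fewer). Then $\dim\calS^\br_{\le d}(\Delta)$ is a polynomial in $d$
for $d\ge s-m$. For every $m\ge 2$ and every list of non-negative orders of
smoothness, there is a partition for which this range cannot be enlarged.

For a fan with constant smoothness $r\ge0$, the dimension of
$\calS^r_d(\Sigma^\A)$ is a polynomial in $d$ for $d\ge(2m-2)r+m-1$, and
$\reg\calS^r(\Sigma^\A)\le(2m-2)r+m$. Both bounds are attained.
\end{theorem}

For fans in $\R^3$ this gives $d\ge4r+2$. The range $d\ge4r+3$ is proved for
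indecomposable arrangements in \cite[Section 5]{C+}, where it is also observed
that four generic planes fail at $d=4r+1$. That section contains further bounds,
which use more information about $(\A,\br)$ and can be smaller than ours for
particular arrangements. Bounds for general central complexes in $\R^3$ are in
\cite{DiP2}.

Finally, we evaluate the formula in two families. One consists of partitions
with at most $2m-2$ hyperplanes, in general position, at each vertex. The other
is far from generic: it is the Freudenthal triangulation of a cube, for which
Theorem \ref{thm:freud} gives the dimension for all $m$, $r$ and $d$. The
earlier formulas for this triangulation that we know of, for $r\ge1$, cover the
plane and the case $m=3$, $r=1$ of Hecklin, N\"urnberger and Zeilfelder
\cite{HNZ}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:complex} constructs
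$\M(\A)$, and Section \ref{sec:splines} proves Theorem \ref{thm:intro1} and a
criterion for freeness. Section \ref{sec:reg} proves the degree bounds. Sections
\ref{sec:few} and \ref{sec:braid} treat the two families; the first of these
shows that the bounds are optimal. The appendix contains examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $R=\R[x_1,\dots,x_m]$, and unadorned tensor products are over $\R$.
We put $\binom{p}{q}=0$ for $p<q$.

\subsection{Cross-cut partitions and splines}
Let $\Omega\subseteq\R^m$ be non-empty, open and convex, and let $\A$ be a
finite set of affine hyperplanes meeting $\Omega$. A \emph{face} of $\Delta$ is
a non-empty subset of $\Omega$ defined by prescribing the sign ($+$, $-$ or $0$)
of every $\ell_H$. Open faces are \emph{chambers}. By convexity, two chambers
share a wall in $H$ exactly when their signs differ at $H$ only. The module
$\calS^\br(\Delta)$ consists of the tuples $(F_c)$ of polynomials, indexed by
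the chambers, such that $\ell_H^{a_H}$ divides $F_c-F_{c'}$ whenever $c$ and
$c'$ share a wall in $H$. The subscript $\le d$ refers to splines of degree at
most $d$. For a fan, the subscript $d$ refers to homogeneous splines of degree
$d$.

A \emph{flat} is an intersection of members of $\A$ that meets $\Omega$; the
empty intersection $\R^m$ is included. Let $\calL$ be the set of flats and
$\A_X=\{H\in\A:X\subseteq H\}$. A set $U\subseteq\A$ is \emph{independent} if
$\bigcap U$ is non-empty of codimension $|U|$, and it is then a \emph{basis} of
$\bigcap U$. The \emph{rank} of a central arrangement is $\codim\bigcap\A$. The
arrangement is \emph{essential} if its rank is $m$, and \emph{generic} if all
its subsets of size at most $m$ are independent.

The next lemma is the Euler relation used in \cite{Zas}.

\begin{lemma}\label{lem:euler}
For every function $g\colon\calL\to\Z$,
\[
\sum_{X\in\calL}g(X)=\sum_{\sigma\in\Delta}(-1)^{\codim\sigma}
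\sum_{X\supseteq\sigma}(-1)^{\codim X}g(X).
\]
\end{lemma}

\begin{proof}
It suffices to show that $\sum_{\sigma\subseteq X}(-1)^{\dim\sigma}
=(-1)^{\dim X}$. Start with $X\cap\Omega$ and cut by one hyperplane at a time. A
relatively open convex piece of dimension $j$ either stays whole or becomes two
pieces of dimension $j$ and one of dimension $j-1$. The sum never changes.
\end{proof}

\subsection{Gradings}
The arrangement $\A_X$ becomes central when the origin is moved to a point of
$X$, and modules attached to $\A_X$ are graded with respect to such an origin.
The $\ell_H$ with $H\in\A_X$ generate a polynomial subring $R_X$ in $\codim X$
variables, and $R$ is a polynomial ring over $R_X$. Our modules have the form
$N=N'\otimes_{R_X}R$, so their Hilbert series do not depend on the chosen point.
We put $N_{\le d}=\bigoplus_{j\le d}N_j$. If $N$ consists of tuples of
polynomials, this is the space of its elements of degree at most $d$, because
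translations preserve degree.

If $\sum_d c_dt^d=p(t)/(1-t)^e$ has degree $\delta=\deg p-e$, then $c_d$ agrees
with a polynomial for $d>\delta$ and differs from it at $d=\delta$
\cite[Section 4.1]{BH}. Here $c_d=0$ for $d<0$.

\subsection{Orlik--Solomon algebras}
Let $\A$ be central. Take the exterior algebra over $\R$ on symbols $e_H$, with
the derivation $\partial e_H=1$, and write $e_U$ for the product over an ordered
set $U$. The Orlik--Solomon algebra $O(\A)$ is its quotient by the ideal
generated by the $\partial e_U$ with $U$ dependent. We use the following
standard facts \cite[Chapter 3]{OT}.
\begin{itemize}
\item[(O1)] We have $e_U=0$ for dependent $U$, and $O(\A)=\bigoplus_XO_X$, where
$O_X$ is spanned by the $e_U$ with $U$ a basis of $X$. The linear relations
among these exterior monomials are spanned by the $\partial e_S$ with
$\bigcap S=X$ and $|S|=\codim X+1$, dependent terms being omitted. Also
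$O_XO_Y\subseteq O_{X\cap Y}$.
\item[(O2)] For $\B\subseteq\A$, the map $O(\B)\to O(\A)$ is injective. In
particular, $O_X$ depends only on $\A_X$.
\item[(O3)] If $\A\ne\emptyset$, the complex $(O(\A),\partial)$ is exact.
\end{itemize}
Let $O_X^H\subseteq O_X$ be the span of the $e_U$ with $U$ a basis of $X$ and
$H\notin U$.

\section{A replacement for the Koszul complex}\label{sec:complex}

In this section $\A$ is central and $I=\langle\bl\rangle$. We regard
$R\otimes O(\A)$ as a complex of graded $R$-modules, in which $e_H$ has
homological degree $1$ and internal degree $0$.

\begin{definition}\label{def:M}
Inside $R\otimes O(\A)$, put
\[
\M(\A)=\bigcap_{H\in\A}
\Bigl(R\otimes O(\A\setminus H)+\ell_H^{a_H}R\otimes O(\A)\Bigr),
\qquad u_H=\ell_H^{a_H}e_H .
\]
\end{definition}

Each term of the intersection is a subalgebra that is closed under $\partial$
and contains all the $u_{H}$. So $\M(\A)$ is a graded-commutative differential
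graded (DG) algebra containing the $u_H$. We write $\calH_i(\A)$ for its
homology. The definition also gives $\M(\B)\subseteq\M(\A)$ for $\B\subseteq\A$.
By (O1), $\M(\A)=\bigoplus_XM_X$, where
\begin{equation}\label{eq:MX}
M_X=M_X(\A)=\ker\Bigl(R\otimes O_X\longrightarrow
\bigoplus_{H\in\A_X}R/\langle\ell_H^{a_H}\rangle\otimes O_X/O_X^H\Bigr)
\end{equation}
lies in homological degree $\codim X$. This module depends only on $\A_X$ and is
extended from $R_X$.

\begin{proposition}\label{prop:basic}
Let $\A$ be a central arrangement of rank $k$.
\begin{enumerate}
\item The projective dimension of $M_X$ is at most $\max\{\codim X-2,0\}$.
\item If $\A_X$ is independent, then $M_X$ is free on $\prod_{H\in\A_X}u_H$.
\item We have $\calH_0(\A)=R/I$, and $I$ annihilates every $\calH_i(\A)$.
\item We have $\calH_i(\A)=0$ for $i>\max\{k-2,0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After introducing a cofactor for each divisibility condition in
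\eqref{eq:MX}, we see that $M_X$ is extended from the kernel of a map of free
$R_X$-modules. Apply Hilbert's syzygy theorem.

(2) Here $\dim O_X=1$ and $O_X^H=0$ for $H\in\A_X$, and the $\ell_H^{a_H}$ are
pairwise coprime.

(3) By (2), $\M_0=R$ and $\M_1=\bigoplus_HRu_H$. If $z$ is a cycle, then
$\ell_H^{a_H}z=\partial(u_Hz)$.

(4) The complex vanishes above degree $k$. For $k\ge1$, (O3) shows that
$\partial$ is injective on $O(\A)_k$, so $\calH_k(\A)=0$. Let $k\ge2$ and let
$z\in\M_{k-1}$ be a cycle. Then $z=\partial w$ with $w\in R\otimes O(\A)_k$. Fix
$H$, and use a bar for reduction modulo $\ell_H^{a_H}$. The cycle $\bar z$ lies
in $\bar R\otimes O(\A\setminus H)$, which is exact since
$\A\setminus H\neq\emptyset$. So $\bar z=\partial w'$ with
$w'\in\bar R\otimes O(\A\setminus H)_k$, and injectivity gives $\bar w=w'$. As
$H$ was arbitrary, $w\in\M_k$.
\end{proof}

Part (4), applied to $\A_X$, gives a way to compute the complex: for
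$k=\codim X\ge2$, the module $M_X$ is isomorphic to the kernel of
$\M_{k-1}(\A_X)\to\M_{k-2}(\A_X)$. For $k=2$ this is the module of syzygies of
the $\ell_H^{a_H}$ with $H\in\A_X$. Thus $\calH_1(\A)$ is the module of syzygies
of $\bl$ modulo those supported on a single flat of codimension two. For $m=3$
it is the module of \cite[Lemma 3.4]{C+}.

For $T\subseteq\A$, let $\K(T)$ be the Koszul complex on
$(\ell_H^{a_H})_{H\in T}$, with generators $\varepsilon_H$ of internal degree
$a_H$. The rule $\varepsilon_H\mapsto u_H$ defines a map of DG algebras
$\K(\A)\to\M(\A)$. Parts (2) and (4) of Proposition \ref{prop:basic} give the
following.

\begin{corollary}\label{cor:koszul}
If $\A$ is generic and $|\A|\ge m\ge2$, then $\M(\A)$ is isomorphic to
\[
0\to Z_{m-1}\to\K_{m-1}(\A)\to\dots\to\K_0(\A)\to0,
\]
where $Z_{m-1}$ is the module of Koszul cycles. In particular,
$\calH_i(\A)\cong\HK_i(\bl)$ for $i\le m-2$.
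\end{corollary}

\section{Connection to splines}\label{sec:splines}

We return to an arbitrary cross-cut partition. For $X\in\calL$, define $O_X$ and
$M_X$ by means of $\A_X$. Put $O=\bigoplus_{X\in\calL}O_X$, and let $V$ be the
space of real functions on the set of chambers. For $\B\subseteq\A$, let
$O[\B]\subseteq O$ be the span of the $e_U$ such that $U\subseteq\B$ is a basis
of a flat. Let $V[\B]\subseteq V$ consist of the functions that depend only on
the signs of the $\ell_H$ with $H\in\B$.

\begin{lemma}\label{lem:psi}
There is a linear isomorphism $\Psi\colon O\to V$ such that $\Psi(O[\B])=V[\B]$
for every $\B\subseteq\A$.
\end{lemma}

\begin{proof}
\emph{Construction.} Put $\Psi(1)=1$. Let $X$ be a flat of codimension $k\ge1$.
Orient the $k$-dimensional space spanned by the $\ell_H$ with $H\in\A_X$. In it,
choose a vector $\xi_X$ outside all proper subspaces spanned by some of these
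forms. Given a chamber $c$, let $v_H=\pm\ell_H$ be positive on $c$. For an
ordered basis $U$ of $X$, define
\[
\Psi(e_U)(c)=\begin{cases}
\sgn\det(v_H)_{H\in U}&\text{if }\xi_X\in\sum_{H\in U}\R_{\ge0}v_H,\\
0&\text{otherwise.}\end{cases}
\]

This is alternating in $U$, and we check the relations in (O1). Let
$S=(H_0,\dots,H_k)$ have intersection $X$. Write $v_i=v_{H_i}$ and
$\lambda_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_k)$. The vector $\lambda$
spans the linear relations among the $v_i$. It has entries of both signs,
because all $v_i$ are positive on $c$. Hence
\[
P=\Bigl\{y\in\R_{\ge0}^{k+1}:\sum y_iv_i=\xi_X\Bigr\}
\]
is empty or is a compact segment parallel to $\lambda$. By the choice of
$\xi_X$, a point of $P$ has at most one zero coordinate, and $y_i=0$ forces
$\lambda_i\ne0$. So a non-empty $P$ has two distinct endpoints, and these are
its only points with a zero coordinate. The corresponding $\lambda_i$ is
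positive at one endpoint and negative at the other. Now $\Psi(\partial e_S)(c)$
is the sum of $\sgn\lambda_i$ over the $i$ for which $P$ meets $\{y_i=0\}$.
Therefore it is zero, and $\Psi$ is well defined.

\emph{The image of $O[\B]$.} Let $\theta_H\in V$ be the indicator function of
$\{\ell_H>0\}$, and put $\theta_U=\prod_{H\in U}\theta_H$. The $\theta_U$ with
$U\subseteq\B$ span $V[\B]$. If $U$ is a basis of $X$ and
$\xi_X=\sum_{H\in U}\gamma_H\ell_H$, then $\Psi(e_U)$ is, up to a global sign,
the indicator function of $\{\gamma_H\ell_H>0\text{ for all }H\in U\}$. Hence
\begin{equation}\label{eq:triangular}
\Psi(e_U)\in\pm\theta_U+\operatorname{span}\{\theta_{U'}:U'\subsetneq U\}.
\end{equation}
In particular $\Psi(O[\B])\subseteq V[\B]$.

We prove by induction on $|U|$ that $\theta_U\in\Psi(O[\B])$ for all
$U\subseteq\B$. Consider the image of $\Omega$ under the affine map
$(\ell_H)_{H\in U}$. If this convex set meets every open orthant of $\R^U$, then
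it lies in no closed half-space whose boundary contains $0$, so it contains $0$
in its interior. In that case $U$ is a basis of a flat, and
\eqref{eq:triangular} applies. Otherwise some product of factors $\theta_H$ or
$1-\theta_H$, one for each $H\in U$, is zero in $V$. This expresses $\theta_U$
through the $\theta_{U'}$ with $U'\subsetneq U$.

\emph{Bijectivity.} Taking $\B=\A$ shows that $\Psi$ is onto. Apply Lemma
\ref{lem:euler} to $g(X)=\dim O_X$. By (O3), the inner sum is $0$ unless
$\sigma$ is a chamber, and then it is $1$. So $\dim O=\dim V$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Delta$ be a cross-cut partition and $\br\colon\A\to\Z_{\ge-1}$. The map
$1\otimes\Psi$ restricts to a degree-preserving isomorphism of $R$-modules
$\bigoplus_{X\in\calL}M_X\cong\calS^\br(\Delta)$. For all $d$,
\begin{equation}\label{eq:faces}
\dim\calS^\br_{\le d}(\Delta)=\sum_{\sigma\in\Delta}\sum_{i\ge0}
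(-1)^{\codim\sigma+i}\dim\calH_i(\A_\sigma)_{\le d}.
\end{equation}
If $\A$ is central, then $\calS^\br(\Sigma^\A)\cong\M(\A)$ as graded
$R$-modules, and
\begin{equation}\label{eq:fan}
\dim\calS^\br_d(\Sigma^\A)=2\sum_{\dim X\text{ odd}}\dim(M_X)_d
+\sum_{i\ge0}(-1)^{m-i}\dim\calH_i(\A)_d.
\end{equation}
\end{theorem}

\begin{proof}
The space $V[\A\setminus H]$ is the kernel of the linear map that records the
jumps of a function across the walls in $H$. Hence
\[
\calS^\br(\Delta)=\ker\Bigl(R\otimes V\longrightarrow\bigoplus_{H\in\A}
R/\langle\ell_H^{a_H}\rangle\otimes V/V[\A\setminus H]\Bigr).
\]
By Lemma \ref{lem:psi} we may replace $V$ by $O$ throughout. Since
$O/O[\A\setminus H]=\bigoplus_{X\subseteq H}O_X/O_X^H$, the kernel becomes
$\bigoplus_XM_X$ by \eqref{eq:MX}. Degrees are preserved because $\Psi$ has
constant coefficients.

For \eqref{eq:faces}, apply Lemma \ref{lem:euler} to $g(X)=\dim(M_X)_{\le d}$.
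The inner sum is the Euler characteristic of $\M(\A_\sigma)_{\le d}$. For
\eqref{eq:fan}, the Euler characteristic of $\M(\A)_d$ shows that the last sum
equals $\sum_X(-1)^{\dim X}\dim(M_X)_d$.
\end{proof}

Combining the theorem with Corollary \ref{cor:koszul} and Proposition
\ref{prop:basic} gives two special cases.

\begin{corollary}\label{cor:generic}
If $\A$ is a generic central arrangement and $|\A|\ge m\ge2$, then
\[
\calS^\br(\Sigma^\A)\cong Z_{m-1}\oplus
\bigoplus_{U\subseteq\A,\ |U|<m}R(-a_U),
\]
and the last formula of Theorem \ref{thm:intro1} holds.
\end{corollary}

\begin{corollary}
Let $\Delta$ be a cross-cut partition in $\R^3$, and put
$J(\sigma)=\langle\ell_H^{a_H}:H\in\A_\sigma\rangle$. For all $d$,
\[
\dim\calS^\br_{\le d}(\Delta)=\sum_{\sigma\in\Delta}(-1)^{\codim\sigma}
\dim(R/J(\sigma))_{\le d}+\sum_{\text{vertices }v}\dim\calH_1(\A_v)_{\le d}.
\]
\end{corollary}

We can also decide when the spline module is free. The condition below always
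holds for $m=2$, in agreement with \cite{SS}.

\begin{corollary}\label{cor:free}
The module $\calS^\br(\Delta)$ is free if and only if $\calH_i(\A_X)=0$ for all
$X\in\calL$ and $i\ge1$. If $\calS^\br(\Sigma^\A)$ is free, it is isomorphic to
the direct sum of the terms of a graded free resolution of
$R/\langle\bl\rangle$.
\end{corollary}

\begin{proof}
Graded projective modules are free, so $\calS^\br(\Delta)$ is free exactly when
all $M_X$ are free. Let $k=\codim X$. Over $R_X$, the complex $\M(\A_X)$ has
length $k$ and homology of finite length. If its terms are free, it is acyclic
by the acyclicity lemma \cite[Lemma 20.11]{Eis}. Conversely, suppose that all
these complexes are acyclic. By induction on $k$, the module $M_X$ is extended
from a $k$-th syzygy module over $R_X$, so it is free.
\end{proof}

\section{Dimension in high degree and regularity}\label{sec:reg}

For $\B\subseteq\A$ and $p\ge0$, put
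\[
s_p(\B)=\max\{a_U:U\subseteq\B,\ |U|\le p\}.
\]
This bounds the degrees of the generators of $\K_p(\B)$. The complex $\M(\B)$
need not be free, but we show that its derived dual satisfies the same bounds as
that of $\K(\B)$.

\subsection{Bounding the homology}
Complexes in this subsection are bounded complexes of finitely generated graded
$R$-modules in non-negative homological degrees. We write $\Ext^p(C,R)$ for the
$p$-th cohomology of the dual of a free resolution of $C$. Call $C$
\emph{$\B$-bounded} if
\[
\Ext^p(C,R)_j=0\quad\text{for all }p\ge0\text{ and all }j<-s_p(\B).
\]

\begin{lemma}\label{lem:bounded}\leavevmode
\begin{enumerate}
\item Let $0\to C'\to C\to C''\to0$ be exact, with $C'$ a $\B$-bounded complex.
Then $C$ is $\B$-bounded if and only if $C''$ is.
\item If $C$ is $\B$-bounded and $T\cap\B=\emptyset$, then $C\otimes_R\K(T)$ is
$(\B\cup T)$-bounded.
\item A complex $C$ with homology of finite length is $\B$-bounded if and only
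if $H_i(C)_d=0$ for all $i$ and all $d>s_{m+i}(\B)-m$.
\item Adjoining variables to $R$ does not affect whether a complex is
$\B$-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $s_{p-1}\le s_p$ and the exact sequence
\[
\Ext^{p-1}(C',R)\to\Ext^p(C'',R)\to\Ext^p(C,R)\to\Ext^p(C',R).
\]
For (2) we may take $T=\{H\}$. There is an exact sequence
\[
\Ext^{p-1}(C,R)(a_H)\to\Ext^p(C\otimes_R\K(T),R)\to\Ext^p(C,R),
\]
and $s_{p-1}(\B)+a_H\le s_p(\B\cup T)$ because $H\notin\B$. For (3), a module
$N$ of finite length has $\Ext^p(N,R)=0$ for $p\ne m$, and $\Ext^m(N,R)_j$ is
dual to $N_{-j-m}$. So $\Ext^p(C,R)_j$ is dual to $H_{p-m}(C)_{-j-m}$. Part (4)
is flat base change.
\end{proof}

\begin{proposition}\label{prop:key}
For every central arrangement $\A$, the complex $\M(\A)$ is $\A$-bounded. In
particular, if $\A$ is essential, then $\calH_i(\A)_d=0$ for
$d>s_{m+i}(\A)-m$.
\end{proposition}

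\begin{proof}
We use induction on $|\A|$, for all $m$ at once. The case $\M(\emptyset)=R$ is
clear. By Lemma \ref{lem:bounded}(4) we may assume that $\A$ is essential and
$m\ge1$. Fix an ordered basis $B\subseteq\A$ of the flat $\{0\}$. For
$T\subseteq B$, put
\[
C(T)=\M(\A\setminus T)\otimes_R\K(T).
\]
This is a DG algebra in which $\ell_H^{a_H}$ is a boundary for every $H\in\A$,
so its homology has finite length. By induction and Lemma
\ref{lem:bounded}(2),(3),
\begin{equation}\label{eq:CT}
H_j(C(T))_d=0\qquad\text{for }T\ne\emptyset\text{ and }d>s_{m+j}(\A)-m.
\end{equation}
We must prove the same for $C(\emptyset)=\M(\A)$.

For $H\in T$, let $\rho_H\colon C(T)\to C(T\setminus H)$ be the map of DG
algebras that is the inclusion on $\M(\A\setminus T)$, sends $\varepsilon_H$ to
$u_H$, and fixes the other Koszul generators. These maps commute with each
other. Their alternating sums therefore make
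\[
D_{q,i}=\bigoplus_{T\subseteq B,\ |T|=q}C(T)_i
\]
a double complex. We claim that the row $D_{\bullet,i}$ is exact for $i<m$.

The module $C(T)$ is the direct sum of the modules
$M_Y(\A\setminus T)\,\varepsilon_U$, where $Y$ is a flat of $\A\setminus T$ and
$U\subseteq T$. Give this summand the label $X=Y\cap\bigcap U$. By (O1) the maps
$\rho_H$ preserve labels, so each row splits according to the label. In row $i$
we have $\codim X\le\codim Y+|U|=i$. If $i<m$, we can thus choose $H\in B$ with
$X\not\subseteq H$. The summands of $C(T)$ with label $X$ involve only
hyperplanes containing $X$. That is, they depend only on $\A_X\setminus T$ and
$\A_X\cap T$. Hence $\rho_H$ is an isomorphism on the part with label $X$, for
every $T$ containing $H$. So this part of the row is the mapping cone of an
isomorphism, which proves the claim.

It follows that the total complex of $D$ has no homology in degrees less than
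$m$. The column $q=0$ is the subcomplex $\M(\A)$; let $D'$ be the quotient of
the total complex by it. For $i<m$, the connecting map
$H_{i+1}(D')\to\calH_i(\A)$ is onto. Filtering by columns shows that
$H_{i+1}(D')$ has a filtration by subquotients of the modules
$\bigoplus_{|T|=q}H_{i+1-q}(C(T))$ with $q\ge1$. By \eqref{eq:CT}, all of these
vanish in degrees above $s_{m+i}(\A)-m$. Finally, $\calH_i(\A)=0$ for $i\ge m$,
and Lemma \ref{lem:bounded}(3) completes the induction.
\end{proof}

\subsection{The degree from which the dimension is polynomial}

\begin{theorem}\label{thm:bound}
Let $m\ge2$.
\begin{enumerate}
\item Let $\Delta$ be a cross-cut partition and
$s=\max_\sigma s_{2m-2}(\A_\sigma)$. Then $\dim\calS^\br_{\le d}(\Delta)$ is a
polynomial in $d$ for $d\ge s-m$.
\item If $\A$ is central, then $\dim\calS^\br_d(\Sigma^\A)$ is a polynomial in
$d$ for $d>s_{2m-2}(\A)-m$, and
\[
\reg\calS^\br(\Sigma^\A)\le\max_{0\le i\le m-2}\bigl(s_{m+i}(\A)-i\bigr).
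\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma$ have codimension $k$. If $\calH_i(\A_\sigma)\ne0$, then
$k+i\le\max\{2k-2,k\}\le2m-2$ by Proposition \ref{prop:basic}(4). Proposition
\ref{prop:key}, applied in $k$ variables, shows that the Hilbert series of
$\calH_i(\A_\sigma)$ is $h(t)/(1-t)^{m-k}$ for a polynomial $h$ of degree at
most $s_{k+i}(\A_\sigma)-k$. So this series has degree at most $s-m$. By
\eqref{eq:faces}, the rational function
$(1-t)\sum_d\dim\calS^\br_{\le d}(\Delta)\,t^d$ has degree at most $s-m$. This
proves (1) and the first statement of (2).

Now let $\A$ be central, and let $M_X[k]$ denote $M_X$ placed in homological
degree $k=\codim X$. We show by induction on $k$ that it is $\A$-bounded. The
subcomplex $\M_{<k}(\A_X)$ is an iterated extension of the $M_Y[\codim Y]$ with
$Y\supsetneq X$, so it is $\A$-bounded. So is $\M(\A_X)$, by Proposition
\ref{prop:key}. The quotient is $M_X[k]$, and Lemma \ref{lem:bounded}(1)
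applies. Thus $\Ext^i(M_X,R)_j=0$ for $j<-s_{k+i}(\A)$. Also $\Ext^i(M_X,R)=0$
for $i>m-2$, by Proposition \ref{prop:basic}(1). The bound follows from Theorem
\ref{thm:main} and the formula $\reg N=\max\{-j-i:\Ext^i(N,R)_j\ne0\}$
\cite[Section 20.5]{Eis}.
\end{proof}

For constant smoothness $r\ge0$ we have $s_p\le p(r+1)$, which gives the bounds
in Theorem \ref{thm:intro2}.

\section{Complete dimension computation for few hyperplanes at each vertex}
\label{sec:few}

The next formula extends the one for three or four planes in
\cite[Theorem 6.4]{C+}.

\begin{proposition}\label{prop:few}
Let $m\ge2$. Suppose that $\A_X$ is independent for every flat of positive
dimension, and that at most $2m-2$ hyperplanes pass through each vertex. Then,
for all $d$,
\[
\dim\calS^\br_{\le d}(\Delta)=
\sum_{U\subseteq\A,\ \Omega\cap\bigcap U\ne\emptyset}
(-1)^{|U|-\codim\bigcap U}\binom{d+m-a_U}{m}.
\]
\end{proposition}

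\begin{proof}
A flat $X$ of positive dimension contributes $R(-a_{\A_X})$ to the direct sum in
Theorem \ref{thm:main}. At a vertex $v$, the arrangement $\A_v$ is generic and
has $n\le2m-2$ hyperplanes. Its Koszul homology vanishes in degrees above $n-m$
\cite[Theorem 1.6.17]{BH}, and so in degrees at least $m-1$. By Corollary
\ref{cor:koszul} we obtain an exact sequence
\begin{equation}\label{eq:res}
0\to\K_n(\A_v)\to\dots\to\K_m(\A_v)\to M_v\to0.
\end{equation}
It gives the terms with $\bigcap U=\{v\}$.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $m\ge2$ and $a_1\ge\dots\ge a_n\ge1$. Put $p=\min\{n,2m-2\}$ and
$s=a_1+\dots+a_p$.
\begin{enumerate}
\item There is a cross-cut partition of $\R^m$ by hyperplanes $H_1,\dots,H_n$,
with $a_{H_i}=a_i$, such that $\dim\calS^\br_{\le d}(\Delta)$ differs from its
eventual polynomial at $d=s-m-1$.
\item If $n=2m-2$ and $\A$ is central and generic, then
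$\dim\calS^\br_d(\Sigma^\A)$ differs from the Hilbert polynomial at $d=s-m$, and
$\reg\calS^\br(\Sigma^\A)=s-m+2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H_1,\dots,H_p$ form a generic central arrangement, and let the other $H_i$
be general affine hyperplanes. By Proposition \ref{prop:few}, the generating
function of $\dim\calS^\br_{\le d}(\Delta)$ is
$\sum_U\pm t^{a_U}/(1-t)^{m+1}$. The set $\{H_1,\dots,H_p\}$ contributes
$\pm t^s$, and its proper subsets contribute lower powers. Other sets $U$ occur
only if $p=2m-2$, and they have at most $m$ elements. If $m\ge3$ they have
$a_U<s$. If $m=2$ they have $a_U\le s$, and all signs are positive. So the
numerator has degree exactly $s$. This proves (1) and the first statement of
(2).

In case (2), the resolution \eqref{eq:res} is minimal and has $R(-s)$ in
homological position $m-2$. So the regularity is at least $s-m+2$, and Theorem
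\ref{thm:bound} gives equality.
\end{proof}

\section{Braid fans and Freudenthal triangulations}\label{sec:braid}

In this section the smoothness is a constant $r\ge0$, and $a=r+1$. For $q\ge2$
put
\[
\delta_q(t)=\begin{cases}(q-1)\,t^{kq}&\text{if }a=2k,\\
t^{kq}(t+t^2+\dots+t^{q-1})&\text{if }a=2k+1,\end{cases}
\qquad
E(z)=\frac{e^z}{1-\sum_{q\ge2}\delta_q(t)z^q/q!}.
\]
For a set $Q$ of $q\ge 2$ indices, let $D_Q$ be the module of tuples
$(f_u)_{u\in Q}$ over $\R[x_u:u\in Q]$ such that $(x_u-x_v)^a$ divides $f_u-f_v$
for all $u\ne v$, modulo the tuples with equal entries. Terao's theorem on
multiderivations of Coxeter arrangements \cite{Ter}, in type $A_{q-1}$, says
that \emph{$D_Q$ is free, and the degrees of a basis have generating function
$\delta_q(t)$}. Schenck \cite{Sch} used this theorem to compute splines on the
Alfeld split.

\subsection{The braid fan}
Let $\calS_P$ be the module of $C^r$ splines on the fan of the hyperplanes
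$x_u=x_v$ in $\R^P$, with $\calS_\emptyset=\R$. The filtration in the next proof
is modeled on Procesi's description of the permutohedral variety by blow-ups
\cite{Pro}, which corresponds to $r=0$.

\begin{proposition}\label{prop:braid}
The module $\calS_{[n]}$ is free. If $p_n(t)$ is the generating function of the
degrees of a basis, then $\sum_{n\ge0}p_n(t)z^n/n!=E(z)$.
\end{proposition}

\begin{proof}
Here $R=\R[x_1,\dots,x_n]$, and chambers are orderings of $[n]$. We may assume
$n\ge2$. Let $F_j$ consist of the splines that depend only on the first $j$
entries of the ordering, so that $F_0=R$ and $F_{n-1}=\calS_{[n]}$. Fix
$1\le j\le n-1$. An element of $F_j$ is an $R$-valued function $f(\pi,u)$, where
$\pi$ is a sequence of $j-1$ distinct indices and $u\notin\pi$. The spline
conditions say that each of the following moves changes $f$ by a multiple of the
$a$-th power of the difference of the two variables involved:
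\begin{itemize}
\item[(i)] exchanging two adjacent entries of $\pi$;
\item[(ii)] replacing $u$ by another index outside $\pi$;
\item[(iii)] exchanging $u$ with the last entry of $\pi$, if $j\ge2$.
\end{itemize}
Let $F'$ be the module defined by (i) and (ii), and let $F''\subseteq F'$
consist of the functions independent of $u$. Once the set $P$ of entries of
$\pi$ is fixed, (i) and (ii) involve disjoint sets of variables. Hence
\[
G:=F'/F''\cong\bigoplus_{|P|=j-1}\calS_P\otimes D_{[n]\setminus P}.
\]
Since $F_j\cap F''=F_{j-1}$, there is an exact sequence
\[
0\to F_{j-1}\to F_j\to G\to N\to0 .
\]
By Terao's theorem and induction on $n$ and $j$, the modules $G$ and $F_{j-1}$
are free. It suffices to prove $N=0$. Indeed, $F_j$ is then free, and summing
over $j$ gives $p_n=1+\sum_{q=2}^n\binom nq\delta_qp_{n-q}$, which is the stated
identity. For $j=1$ we have $F_j=F'$, so assume $j\ge2$.

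Suppose that $\pp$ is a minimal prime of $N$, and localize at $\pp$. If $\pp$
has height at least $3$, the depth lemma gives depth $1$ for $F_j/F_{j-1}$, and
then for $F_j$. This is impossible, because $F_j$ is isomorphic to the kernel of
a map of free modules.

So $\pp$ has height at most $2$. Call $u$ and $v$ equivalent if
$x_u-x_v\in\pp$. Only moves involving equivalent indices impose conditions after
localization. Either all classes have size at most two, or there is one class of
size three and the others are singletons. Given $f\in F'_\pp$, we construct
$c\in F''_\pp$ such that $f-c$ satisfies (iii). This gives $N_\pp=0$, a
contradiction.

Let $L(\pi)$ be the set of indices outside $\pi$ that are equivalent to its last
entry. The remaining moves of type (i) preserve $L(\pi)$, and those of type
(iii) preserve its size. If $L(\pi)=\emptyset$, put $c(\pi)=0$. If
$L(\pi)=\{u\}$, put $c(\pi)=f(\pi,u)$. These values satisfy (i), and $f-c$
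vanishes at both ends of the corresponding moves of type (iii).

In the remaining case $\pi=(\pi',w)$ and $L(\pi)=\{u,v\}$, and no condition of
type (i) involves $\pi$. For each ordering $u,v,w$ of this class put
$b_{uv}=\tfrac12\bigl(f(\pi',w,u)-f(\pi',w,v)\bigr)$. Then $b_{uv}=-b_{vu}$, and
$(x_u-x_v)^a$ divides $b_{uv}$ by (ii). Set
\[
c(\pi',w)=\tfrac12\bigl(f(\pi',w,u)+f(\pi',w,v)\bigr)-b_{wu}-b_{wv}.
\]
Then $(f-c)(\pi',w,u)=b_{wu}+b_{wv}+b_{uv}$. Exchanging $w$ and $u$ changes this
by $2b_{uw}$, so (iii) holds.
\end{proof}

\subsection{The Freudenthal triangulation}
Put $x_0=0$, and let $N\ge1$ be an integer. The hyperplanes $x_i-x_j=c$, with
$0\le i<j\le m$ and $c\in\Z$, cut the cube $(0,N)^m$ into $m!\,N^m$ simplices.
This is the Freudenthal triangulation $\Delta_{m,N}$.

\begin{theorem}\label{thm:freud}
The module $\calS^r(\Delta_{m,N})$ is free, and
\[
\sum_{d\ge0}\dim\calS^r_{\le d}(\Delta_{m,N})\,t^d=\frac{P_m(t)}{(1-t)^{m+1}},
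\quad\text{where}\quad
\sum_{m\ge0}P_m(t)\frac{z^m}{m!}=\frac{E(Nz)\,E'((N-1)z)}{E((N-1)z)^2}.
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:braid}, the module $M_X$ of
the smallest flat of the braid arrangement on $b$ indices is free. Let
$\mu_b(t)$ be the generating function of the degrees of a basis; thus $\mu_1=1$.
The Orlik--Solomon algebra of a product of arrangements is the tensor product of
the algebras of the factors. By \eqref{eq:MX}, the same holds for the modules
$M_X$. Hence $p_n$ is the sum, over the set partitions of $[n]$, of the product
of the $\mu_b$ over the block sizes $b$. By the exponential formula,
$\mu(z):=\sum_{b\ge1}\mu_bz^b/b!$ equals $\log E(z)$.

A flat $X$ of $\Delta_{m,N}$ is given by a partition of $\{0,\dots,m\}$ together
with consistent integer values for the differences $x_i-x_j$ inside each block.
The arrangement $\A_X$ is a product of braid arrangements on the blocks, so
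$M_X$ is free and contributes $\prod\mu_b$ to $P_m$. The flat must meet the open
cube. For a block of size $b$ this leaves $(N-1)^{b-1}$ choices if the block
contains $0$. Otherwise it leaves $N^b-(N-1)^b$ choices, one for each vector in
$\{0,\dots,N-1\}^b$ with minimum $0$. Therefore
\[
\sum_{m\ge0}P_m\frac{z^m}{m!}
=\mu'((N-1)z)\,\exp\bigl(\mu(Nz)-\mu((N-1)z)\bigr).\qedhere
\]
\end{proof}

\appendix
\section{Examples}

\begin{example}
In the notation of Section \ref{sec:braid} we have $\mu_2=\delta_2$,
$\mu_3=\delta_3$ and $\mu_4=\delta_4+3\delta_2^2$. In dimension three, for every
$r$,
\[
P_3=1+(9N-6)\delta_2+(6N^2-9N+4)\delta_3+3(N-1)(2N-1)\delta_2^2
+(N-1)^3(\delta_4+3\delta_2^2).
\]
For $r=1$ we have $\delta_q=(q-1)t^q$. The spaces of quadratic and cubic $C^1$
splines thus have dimensions $9N+4$ and $12N^2+18N+4$.
\end{example}

\begin{example}\label{ex:noncomb}
The homology terms in \eqref{eq:faces} depend on geometry, even in high degree.
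Take a generic central arrangement of $n\ge7$ planes in $\R^3$ whose dual points
lie on a conic, and move them slightly so that they lie on no conic. The
combinatorial type of the partition does not change. By \cite[Theorem 8.2]{C+},
$\dim\calS^1_{\le d}$ drops by $n-6$ for every $d\ge4$.
\end{example}

\begin{example}
Convexity cannot be weakened to contractibility in Theorem \ref{thm:main}. Let
$\A$ consist of the coordinate planes in $\R^3$. Let $\Omega$ be the shell
$1<|x|<2$ with the ray through $(1,1,1)$ removed. There are eight chambers, so
the spline module has rank $8$. The flats that meet $\Omega$ contribute only
rank $1+3+3=7$.
\end{example}

\end{document}
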